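\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}

\title{A short proof of energy decay for Landau-Lifshitz flows\\ from $\R^2$ to K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Li and Zhao proved that a damped Landau-Lifshitz flow from $\R^2$ to a compact Riemann surface is global and loses all its energy, provided it starts below the critical energy. We derive this theorem from two elementary estimates: a coercivity inequality for the tension field, and the $L^2$ estimate for the difference of two solutions. Local existence in the energy space is proved directly. The argument covers compact K\"ahler targets of every dimension and gives the rate $E(u(t))=O(1/t)$. As a supplement, not needed for the decay theorem, we prove the Struwe-type bubbling theorem for large data in the same framework.

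\medskip
\noindent{\bf MR Subject Classification:} 35Q60, 35B40, 58E20.

\section{Introduction}

Let $(\N,h,J)$ be a compact K\"ahler manifold. The Landau-Lifshitz (LL) flow of maps $u(t,\cdot):\R^2\to\N$ is
\begin{equation}\label{LL}
u_t=\alpha\,\tau(u)-\beta J\tau(u),\qquad u(0)=u_0,
\end{equation}
where $\tau(u)$ is the tension field, $\alpha>0$ and $\beta\in\R$. It dissipates the energy
$$
E(u)=\frac12\int_{\R^2}|\nabla u|^2\,dx .
$$
The case $\beta=0$ is the harmonic map heat flow, and the limiting case $\alpha=0$ is the Schr\"odinger flow. For $\N=\mathbb S^2$ one obtains the Landau-Lifshitz-Gilbert equation of ferromagnetism,
\begin{equation}\label{LLG}
u_t=\alpha(\Delta u+|\nabla u|^2u)-\beta\,u\times\Delta u .
\end{equation}

We begin with earlier work on well-posedness. For the heat flow on closed surfaces, Struwe \cite{St} constructed global weak solutions with finitely many singular points, at which harmonic spheres bubble off. Such singularities do occur \cite{CDY}. Guo and Hong \cite{GH} and Harpes \cite{Ha} developed the analogous theory for \eqref{LLG}. Li and Zhao \cite{LZ} treated \eqref{LL} on the plane.

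As for large times, the dynamics near equivariant harmonic maps was studied by Gustafson, Nakanishi and Tsai \cite{GNT}. Without symmetry, Smith \cite{Sm} obtained global bounds for the heat flow below the ground state by induction on energy. The main theorem of Li and Zhao \cite[Theorem 1.2]{LZ} says that below the same threshold the energy of \eqref{LL} tends to zero, if $\N$ is a surface. Their proof obtains global existence from bubbling analysis, an $L^4_{t,x}$ bound for $\nabla u$ from induction on energy, and decay from Strichartz estimates in the Coulomb gauge. Recently Chung and Han \cite{CH} obtained global $H^2$ solutions of \eqref{LLG} below energy $4\pi$, taking the $L^4_{t,x}$ bound of \cite{LZ} as an input.

Our purpose is to show that these tools can be dispensed with. Below the threshold, every single map satisfies
$$
\|\Delta u\|_2+\|\nabla u\|_4^2\le K\|\tau(u)\|_2 .
$$
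The energy identity then gives both global existence and the $L^4_{t,x}$ bound. Next, the usual uniqueness estimate, applied to $u$ and the constant solution, shows that $E(u(t))$ is integrable in time. Since it is also monotone, it decays.

The closest precedent is the work of Lei, Li and Zhang \cite{LLZ}, who build on Ding and Lin \cite{DL}. For heat flows and liquid crystal flows with values in a hemisphere of $\mathbb S^2$, they prove this coercivity by scaling and concentration-compactness, and follow it with an $L^2$ Gronwall argument. That scheme is theirs. We observe that the energy threshold can replace the hemisphere condition, for any compact target, and that the $L^2$ argument tolerates the term $J\tau(u)$. We also give a local theory in $H^1$ that needs no higher order estimates. The difference estimate itself is classical; see \cite{St,Me} and the uniqueness proof in \cite{LZ}.

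We state the results in the order of \cite{LZ}. The first concerns arbitrary data and is included only as a supplement. Its proof follows Struwe's strategy.

\begin{theorem}\label{thmB}
Let $\N$ be a compact K\"ahler manifold, $\alpha>0$ and $\beta\in\R$. For every $u_0\in H^1(\N)$, \eqref{LL} has a weak solution $u\in L^\infty_{\rm loc}([0,\infty);H^1(\N))$ with nonincreasing energy. It is smooth on $(0,\infty)\times\R^2$ except at finitely many points $(T_l,x_l)$. These are exactly the points at which
$$
\limsup_{t\uparrow T_l}E(u(t);B_R(x_l))\ge\varepsilon_1\quad\text{for all }R>0,
$$
where $\varepsilon_1=\varepsilon_1(\N)>0$. For each $l$ there are $t_n\uparrow T_l$, $y_n\to x_l$ and $R_n\to0$ such that $u(t_n,y_n+R_n\,\cdot)$ converges in $H^2_{\rm loc}$ to a nonconstant smooth harmonic map.
\end{theorem}

Here the energy is bounded uniformly in time, but $\|u(t)-Q\|_2$ is controlled only on bounded time intervals, as in the estimates of \cite[Section 3]{LZ}.

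For the main theorem, define the critical energy
$$
E_*=\inf\{E(U):\ U:\R^2\to\N\text{ is smooth and harmonic},\ 0<E(U)<\infty\},
$$
with $\inf\emptyset=\infty$.

\begin{theorem}\label{thmA}
Let $\N$ be a compact K\"ahler manifold, $\alpha>0$ and $\beta\in\R$. Let $u_0\in H^1(\N)$ satisfy $E(u_0)\le E_0<E_*$. Then \eqref{LL} has a unique global strong solution, and for all $t\ge0$
\begin{equation}\label{main}
\|u(t)-Q\|_2^2+2\alpha\int_0^tE(u(s))\,ds\le M\|u_0-Q\|_2^2,
\end{equation}
where $M=M(\N,\alpha,\beta,E_0)$. In particular $u\in L^\infty([0,\infty);H^1(\N))$, and
$$
E(u(t))\le\frac{M\|u_0-Q\|_2^2}{2\alpha t}\longrightarrow0\qquad(t\to\infty).
$$
\end{theorem}

\begin{remark}
Theorem \ref{thmA} contains \cite[Theorem 1.2]{LZ}, where $\N$ has real dimension two and no rate is given. The case $E_*=\infty$ needs no separate treatment. We never use that $J$ is parallel, so almost Hermitian targets are allowed too. The solution is smooth for $t>0$ by Step 2 of Section \ref{secB}, but this plays no role in the proof.
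\end{remark}

Since $E_*=4\pi$ for the round sphere, we get the following.

\begin{corollary}
If $u_0\in H^1(\mathbb S^2)$ and $E(u_0)<4\pi$, then \eqref{LLG} has a unique global strong solution, and $E(u(t))=O(1/t)$.
\end{corollary}

Section \ref{secA} proves Theorem \ref{thmA}, granting local existence. Section \ref{secL} proves local existence, which completes the proof of Theorem \ref{thmA}. Section \ref{secB} proves Theorem \ref{thmB}.

\medskip
\noindent{\bf Function Spaces and Notations.}
We embed $\N$ isometrically in $\R^m$. All derivatives are ordinary derivatives of vector-valued functions, and $\|\cdot\|_p$ is the $L^p(\R^2)$ norm. As in \cite{LZ}, the data differ from some point $Q\in\N$ by an $H^1$ function. After a translation we take $Q=0$, and write
$$
H^k(\N)=\{u\in H^k(\R^2;\R^m):\ u(x)\in\N\text{ a.e.}\},\qquad E(u;\Omega)=\frac12\int_\Omega|\nabla u|^2 .
$$
We use the identity $\|\nabla^2f\|_2=\|\Delta f\|_2$ and Ladyzhenskaya's inequality
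\begin{equation}\label{Lad}
\|f\|_4^2\le C\|f\|_2\|\nabla f\|_2 .
\end{equation}
Put
$$
X_T=L^2(0,T;H^2)\cap H^1(0,T;L^2).
$$
We need three standard facts about this space; see \cite[Chapter III]{Te}.
\begin{itemize}
\item $X_T$ embeds continuously in $C([0,T];H^1)$. Hence $\nabla f\in L^4((0,T)\times\R^2)$ for $f\in X_T$, by \eqref{Lad}.
\item For $f\in X_T$, the function $E(f(t))$ is absolutely continuous, with derivative $-\int\Delta f\cdot f_t$.
\item (Aubin-Lions) Bounded subsets of $X_T$ are precompact in $L^2(0,T;H^1(B_R))$ for each $R$.
\end{itemize}
A \emph{strong solution} on $[0,T]$ is an $\N$-valued $u\in X_T$ satisfying \eqref{LL} almost everywhere. On a half-open interval we require this on each compact subinterval. Unless otherwise indicated, constants depend only on $\N,\alpha,\beta$.

\section{The proof of Theorem \ref{thmA}}\label{secA}

We postpone the proof of the following statement to Section \ref{secL}.

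\begin{proposition}\label{local}
For every $u_0\in H^1(\N)$, \eqref{LL} has a strong solution on $[0,T]$ for some $T>0$.
\end{proposition}

\subsection{The equation in the ambient space}

Let $d(y)={\rm dist}(y,\N)$. Choose $\delta>0$ so that the nearest point projection $\Pi$ onto $\N$ is smooth on $\{d<3\delta\}$. Let $\chi:\R^m\to[0,1]$ be a smooth function of $d$, equal to $1$ for $d\le\delta$ and to $0$ for $d\ge2\delta$. For $p\in\N$ let $P(p)=D\Pi(p)$ be the orthogonal projection onto $T_p\N$. Define on $\R^m$
$$
A=\chi\,D^2\Pi,\qquad \Phi=\chi\,(JP)\circ\Pi,\qquad a=\alpha I-\beta\Phi .
$$
The matrix $\Phi(y)$ is skew-symmetric, so
\begin{equation}\label{ell}
a(y)\xi\cdot\xi=\alpha|\xi|^2\qquad(y,\xi\in\R^m).
\end{equation}
If $u\in H^2_{\rm loc}$ takes values in $\N$, differentiating $u=\Pi(u)$ twice gives
\begin{equation}\label{tau}
\tau(u)=P(u)\Delta u=\Delta u-A(u)(\nabla u,\nabla u),
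\end{equation}
where $A(u)(\nabla u,\nabla u)=\sum_iA(u)(\partial_iu,\partial_iu)$. Thus \eqref{LL} reads $u_t=F(u)$, with
\begin{align}
F(u)&=a(u)\Delta u-\alpha A(u)(\nabla u,\nabla u)\label{F1}\\
&={\rm div}\,(a(u)\nabla u)+b(u)(\nabla u,\nabla u).\label{F2}
\end{align}
Here $b(y)(\xi,\eta)=-\alpha A(y)(\xi,\eta)-(Da(y)\xi)\eta$. The coefficients $a,A,b$ are bounded on $\R^m$ together with all their derivatives, so $F(u)$ makes sense also when $u$ leaves $\N$. Weak solutions are understood through \eqref{F2}.

\subsection{Two estimates}

The first estimate does not involve the flow. It is the only place where $E_*$ enters.

\begin{lemma}\label{coer}
For $E_0<E_*$ there is $K=K(\N,E_0)$ such that every $u\in H^2(\N)$ with $E(u)\le E_0$ satisfies
$$
\|\Delta u\|_2+\|\nabla u\|_4^2\le K\|\tau(u)\|_2 .
$$
\end{lemma}

\begin{proof}
By \eqref{Lad} it is enough to bound $\|\Delta u\|_2$. Suppose that $E(u_n)\le E_0$ and $\|\Delta u_n\|_2>n\|\tau(u_n)\|_2$. The dilation $u\mapsto u(\lambda\,\cdot)$ preserves $E$ and multiplies both of these norms by $\lambda$. So we may assume
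$$
\|\Delta u_n\|_2=1,\qquad\|\tau(u_n)\|_2\to0 .
$$
Then $\nabla u_n$ is bounded in $H^1$, and by \eqref{tau} we have $\|\nabla u_n\|_4^4\ge c>0$ for large $n$. Tile the plane by unit squares $S$. The embedding $H^1(S)\subset L^4(S)$ gives, as in Lions \cite{Li},
$$
c\le\sum_S\|\nabla u_n\|_{L^4(S)}^4\le C\|\nabla u_n\|_{H^1(\R^2)}^2\,\sup_S\|\nabla u_n\|_{L^4(S)}^2 .
$$
After translating each $u_n$, we may therefore assume $\|\nabla u_n\|_{L^4([0,1]^2)}\ge c'>0$.

As $\N$ is compact, $u_n$ is bounded in $H^2_{\rm loc}$. By Rellich's theorem a subsequence converges to a map $U:\R^2\to\N$, weakly in $H^2_{\rm loc}$, strongly in $W^{1,4}_{\rm loc}$, and locally uniformly. Thus $U$ is nonconstant, $E(U)\le E_0$, and $\Delta U=A(U)(\nabla U,\nabla U)$. Since $U\in H^2_{\rm loc}$, the right side lies in $L^p_{\rm loc}$ for all $p<\infty$, and linear elliptic regularity makes $U$ smooth. So $U$ is harmonic with $0<E(U)<E_*$, a contradiction.
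\end{proof}

The second estimate compares two solutions.

\begin{lemma}\label{diff}
{\rm(i)} Let $w\in X_T$ and $0\le g\in L^4((0,T)\times\R^2)$ satisfy, for a.e.\ $t$,
\begin{equation}\label{hyp}
\frac12\frac d{dt}\|w\|_2^2+\alpha\|\nabla w\|_2^2\le C\int\big(g|w||\nabla w|+g^2|w|^2\big)\,dx .
\end{equation}
Then, with $C'$ depending only on $C$ and $\alpha$,
\begin{equation}\label{gron}
\|w(t)\|_2^2+\alpha\int_0^t\|\nabla w\|_2^2\,ds\le\|w(0)\|_2^2\,\exp\Big(C'\int_0^t\|g\|_4^4\,ds\Big).
\end{equation}
{\rm(ii)} If $u,v$ are strong solutions on $[0,T]$, then \eqref{gron} holds for $w=u-v$ and $g=|\nabla u|+|\nabla v|$.
\end{lemma}

\begin{proof}
(i) By the inequalities of Young and H\"older and by \eqref{Lad}, the right side of \eqref{hyp} is at most
$$
\frac\alpha4\|\nabla w\|_2^2+C\|g\|_4^2\|w\|_4^2\le\frac\alpha2\|\nabla w\|_2^2+C\|g\|_4^4\|w\|_2^2 .
$$
Now apply Gronwall's inequality.

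(ii) By \eqref{F2},
\begin{align*}
\frac12\frac d{dt}\|w\|_2^2={}&-\int a(u)\nabla w\cdot\nabla w-\int(a(u)-a(v))\nabla v\cdot\nabla w\\
&+\int\big[b(u)(\nabla u,\nabla u)-b(v)(\nabla v,\nabla v)\big]\cdot w .
\end{align*}
The first term equals $-\alpha\|\nabla w\|_2^2$ by \eqref{ell}. Since $a$ and $b$ are bounded and Lipschitz, the other two are bounded by the right side of \eqref{hyp}.
\end{proof}

\subsection{Global existence and decay}

Lemma \ref{diff}(ii) gives uniqueness. With Proposition \ref{local}, each $u_0\in H^1(\N)$ therefore has a maximal strong solution $u$ on an interval $[0,T_*)$. As $u_t$ is tangent to $\N$ and $J\tau\perp\tau$, we have $\Delta u\cdot u_t=\alpha|\tau(u)|^2$. Hence
\begin{equation}\label{en}
E(u(t))+\alpha\int_0^t\|\tau(u)\|_2^2\,ds=E(u_0),\qquad|u_t|^2=(\alpha^2+\beta^2)|\tau(u)|^2 .
\end{equation}
In particular $u_t\in L^2((0,T_*)\times\R^2)$. Moreover,
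\begin{equation}\label{crit}
T_*<\infty\quad\Longrightarrow\quad\int_0^{T_*}\|\Delta u\|_2^2\,dt=\infty .
\end{equation}
Indeed, otherwise $u\in X_{T_*}\subset C([0,T_*];H^1)$, and Proposition \ref{local} with data $u(T_*)$ extends the solution.

\begin{proof}[Proof of Theorem \ref{thmA}]
By \eqref{en}, $E(u(t))\le E_0$. Lemma \ref{coer} thus applies for a.e.\ $t$, and
$$
\int_0^{T_*}\big(\|\Delta u\|_2^2+\|\nabla u\|_4^4\big)\,dt\le K^2\int_0^{T_*}\|\tau(u)\|_2^2\,dt\le\frac{K^2E_0}\alpha .
$$
By \eqref{crit}, $T_*=\infty$. Now apply Lemma \ref{diff}(ii) to $u$ and the constant solution $v\equiv Q$. This gives \eqref{main} with $M=\exp(C'K^2E_0/\alpha)$. Finally $tE(u(t))\le\int_0^tE(u(s))\,ds$, because the energy is nonincreasing.
\end{proof}

\section{Well-posedness and bubbling}

\subsection{Proof of Proposition \ref{local}}\label{secL}

We solve $u_t=F(u)$ for $\R^m$-valued maps and then check that the solution stays on $\N$. The devices are familiar: Friedrichs' truncation, the splitting of critical data into a smooth part and a small part, and an estimate for $u-\Pi(u)$ as for the heat flow.

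\medskip\noindent{\it Step 1: Existence.}
Let $S_n$ be the Fourier projection onto $\{|\xi|\le n\}$. On $V_n=S_nL^2$ all $H^k$ norms are equivalent, so $S_nF$ is Lipschitz on bounded subsets of $V_n$. Let $u_n$ be the maximal solution in $V_n$ of the ODE
$$
u_n'=S_nF(u_n),\qquad u_n(0)=S_nu_0 .
$$
For a number $\varepsilon>0$ fixed below, choose $k$ so that $f=S_ku_0$ satisfies $\|\nabla(u_0-f)\|_2\le\varepsilon$. For $n\ge k$ put $z=u_n-f\in V_n$. Then $\|\nabla z(0)\|_2\le\varepsilon$. By \eqref{F1}, \eqref{ell} and \eqref{Lad},
\begin{align*}
\frac12\frac d{dt}\|\nabla z\|_2^2&=-\int\Delta z\cdot F(u_n)\\
&\le-\alpha\|\Delta z\|_2^2+C_0\|\Delta z\|_2\big(\|\Delta f\|_2+\|\nabla f\|_4^2+\|\nabla z\|_2\|\Delta z\|_2\big),
\end{align*}
where $C_0=C_0(\N,\alpha,\beta)$. Take $\varepsilon=\alpha/(8C_0)$. As long as $\|\nabla z\|_2\le2\varepsilon$, Young's inequality gives
$$
\frac d{dt}\|\nabla z\|_2^2+\alpha\|\Delta z\|_2^2\le\Lambda,
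$$
with $\Lambda>0$ depending on $f$ but not on $n$. Put $T=\varepsilon^2/\Lambda$. By continuity,
$$
\|\nabla z(t)\|_2^2+\alpha\int_0^t\|\Delta z\|_2^2\,ds\le2\varepsilon^2
$$
for all $t\le T$ in the interval of existence. Also $\|u_n'\|_2\le C(1+\|\nabla u_n\|_2)\|\Delta u_n\|_2$. This bounds $u_n'$ in $L^2_{t,x}$, and hence $u_n$ in $L^\infty_tL^2_x$. So $u_n$ exists on $[0,T]$ and is bounded in $X_T$.

Along a subsequence $u_n\rightharpoonup u$ in $X_T$, so $u(0)=u_0$. By the Aubin-Lions lemma we may assume that $u_n\to u$ and $\nabla u_n\to\nabla u$ almost everywhere. Then $a(u_n)\Delta u_n\rightharpoonup a(u)\Delta u$ in $L^2_{t,x}$. The quadratic term in \eqref{F1} is bounded in $L^2_{t,x}$ and converges almost everywhere, so it converges weakly too. Since $S_n$ is self-adjoint and tends strongly to the identity, $u_t=F(u)$.

\medskip\noindent{\it Step 2: The constraint.}
Define $\rho:\R^m\to\R^{m+1}$ by
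$$
\rho(y)=\big(\chi(y)(y-\Pi y),\ 1-\chi(y)\big).
$$
This map is smooth and constant outside a compact set. It vanishes exactly on $\N$, and $|\rho|\ge c>0$ on $\{d\ge\delta\}$. The function $r=\rho(u)$ belongs to $X_T$, since $\rho(0)=0$ and $\nabla u\in L^4_{t,x}$. It satisfies $r(0)=0$ and
$$
r_t-\alpha\Delta r=-\beta D\rho(u)\Phi(u)\Delta u-\alpha\big[D\rho(u)A(u)+D^2\rho(u)\big](\nabla u,\nabla u).
$$
Take the scalar product with $r$.

The first term on the right contributes nothing. Indeed, $|\rho|^2$ is a function of $d$, so on the support of $\chi$ its gradient at $y$ is normal to $T_{\Pi y}\N$, while $\Phi(y)$ takes values in $T_{\Pi y}\N$.

Consider the second term. Where $d(u)<\delta$, we have $r=u-\Pi u$, $D\rho=I-D\Pi$ and $D^2\rho=-A$, omitting the last component, which is zero. The bracket is then $-D\Pi(u)A(u)$. It takes values in $T_{\Pi u}\N$, which is orthogonal to $r$. Where $d(u)\ge\delta$, the contribution is at most $C|r||\nabla u|^2\le Cc^{-1}|r|^2|\nabla u|^2$.

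Integrating in $x$, we obtain \eqref{hyp} with $w=r$ and $g=|\nabla u|$. Lemma \ref{diff}(i) gives $r\equiv0$, so $u$ takes values in $\N$. This proves Proposition \ref{local} and completes the proof of Theorem \ref{thmA}. \qed

\subsection{Proof of Theorem \ref{thmB}}\label{secB}

For large data, Lemma \ref{coer} is replaced by its standard local version \cite{St}.

\begin{lemma}\label{small}
There is $\varepsilon_1=\varepsilon_1(\N)>0$ such that, if $u\in H^2(\N)$ and $E(u;B_{2R}(x))\le\varepsilon_1$, then
$$
\int_{B_R(x)}\big(|\nabla^2u|^2+|\nabla u|^4\big)\le C\int_{B_{2R}(x)}\big(|\tau(u)|^2+R^{-2}|\nabla u|^2\big).
$$
\end{lemma}

\begin{proof}
Let $\varphi$ be a cutoff for $B_R(x)\subset B_{2R}(x)$ with $|\nabla\varphi|\le2/R$. Put $H=\int\varphi^2|\nabla^2u|^2$ and $G=R^{-2}\int_{B_{2R}(x)}|\nabla u|^2$. Two integrations by parts and \eqref{tau} give
$$
H\le C\int\varphi^2\big(|\tau(u)|^2+|\nabla u|^4\big)+CG .
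$$
The inequality $\|f\|_2\le C\|\nabla f\|_1$ with $f=\varphi|\nabla u|^2$ gives $\int\varphi^2|\nabla u|^4\le C\varepsilon_1(H+G)$. For small $\varepsilon_1$ we can absorb $H$.
\end{proof}

\noindent{\it Step 1: Singular points and continuation.}
Let $u$ be the maximal strong solution, and suppose $T=T_*<\infty$. Put $e=\frac12|\nabla u|^2$. For bounded Lipschitz $\varphi$,
$$
\frac d{dt}\int\varphi e=-\alpha\int\varphi|\tau(u)|^2-\sum_i\int(u_t\cdot\partial_iu)\,\partial_i\varphi .
$$
By \eqref{en} there is a function $\eta$, with $\eta(s)\to0$ as $s\uparrow T$, such that for $s<t<T$
\begin{equation}\label{loc}
\Big|\int\varphi e(t)-\int\varphi e(s)\Big|\le\eta(s)\big(\|\varphi\|_\infty+\sqrt{T-s}\,\|\nabla\varphi\|_\infty\big).
\end{equation}
So $e(t)\,dx$ converges vaguely to a finite measure $\mu$ as $t\uparrow T$. The set $\Sigma=\{x:\mu(\{x\})\ge\varepsilon_1\}$ is finite. It consists exactly of the points $x$ such that $\limsup_{t\uparrow T}E(u(t);B_R(x))\ge\varepsilon_1$ for all $R>0$.

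We claim that $\Sigma\ne\emptyset$. Apply \eqref{loc} with a fixed $s$ close to $T$ and a cutoff $\varphi$ supported near infinity. It shows that the energy outside some fixed ball is at most $\varepsilon_1$ for $t\in[s,T)$. If $\Sigma$ were empty, compactness would then give $R>0$ with $E(u(t);B_{2R}(x))\le\varepsilon_1$ for all $x$ and all $t$ near $T$. Summing Lemma \ref{small} over a covering with bounded overlap gives $\|\Delta u\|_2^2\le C(\|\tau(u)\|_2^2+R^{-2}E(u_0))$. This contradicts \eqref{crit}.

Since $u_t\in L^2_{t,x}$, the maps $u(t)$ converge to some $u(T)\in H^1(\N)$, strongly in $L^2$ and weakly in $H^1$. By lower semicontinuity $\mu\ge e(T)\,dx$, and so
$$
E(u(T))+\varepsilon_1\#\Sigma\le\mu(\R^2)\le\lim_{t\uparrow T}E(u(t)).
$$
We restart the flow from $u(T)$. This can happen only finitely often. We obtain a global weak solution with nonincreasing energy, with $u_t\in L^2((0,\infty)\times\R^2)$, and with finitely many concentration points $(T_l,x_l)$.

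\medskip\noindent{\it Step 2: Smoothness elsewhere.}
The map $t\mapsto u(t)\in H^1$ is continuous, except from the left at the times $T_l$. So every point of $(0,\infty)\times\R^2$ other than the $(T_l,x_l)$ is the center of a cylinder $I\times B_{2R}$ on which $E(u(t);B_{2R})\le\varepsilon_1$. By Lemma \ref{small}, $\nabla^2u$ and $|\nabla u|^2$ belong to $L^2(I\times B_R)$.

Let $\zeta\in C_c^\infty(I\times B_R)$ equal $1$ near the center. For small $\sigma>0$ put $v(t)=u(t+\sigma)$, $w=u-v$ and $W=\zeta w$. Let $g=|\nabla u|+|\nabla v|$ on the support of $\zeta$, and $g=0$ elsewhere. The computation of Lemma \ref{diff}(ii), with test function $\zeta^2w$, gives \eqref{hyp} for $W$ with the additional term $C_\zeta\int|w|(|w|+|\nabla W|+g|W|)$ on the right. As in Lemma \ref{diff}(i), it follows that
$$
\frac d{dt}\|W\|_2^2\le C\|g\|_4^4\|W\|_2^2+C_\zeta\|w\|_2^2 .
$$
Since $\|w\|_{L^2_{t,x}}\le\sigma\|u_t\|_{L^2_{t,x}}$, Gronwall's inequality gives $\sup_t\|W\|_2=O(\sigma)$. Hence $\zeta u_t\in L^\infty_tL^2_x$. By \eqref{en} and Lemma \ref{small}, $u\in L^\infty_tH^2_x$ near the center. There $u$ is therefore continuous, and $u_t-a(u)\Delta u\in L^p$ for all $p<\infty$.

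We now use interior regularity for linear parabolic systems \cite{LSU,Sc}. Let $v_t-\mathsf a\Delta v=f$, where $v_t,\nabla^2v\in L^2_{\rm loc}$ and $\mathsf a(t,x)$ is continuous with $\mathsf a\xi\cdot\xi\ge\alpha|\xi|^2$.
\begin{itemize}
\item If $f\in L^p_{\rm loc}$ with $2\le p<\infty$, then $v_t,\nabla^2v\in L^p_{\rm loc}$.
\item If $\mathsf a$ and $f$ lie in the parabolic H\"older class $C^{k+\gamma}_{\rm loc}$ with $0<\gamma<1$, then $v\in C^{k+2+\gamma}_{\rm loc}$.
\end{itemize}
The first statement gives $u\in C^{1+\gamma}$ near the center. The second then gives smoothness by induction.

\medskip\noindent{\it Step 3: The bubble.}
Let $x_0\in\Sigma$, and let $B$ be a closed ball centered at $x_0$ containing no other point of $\Sigma$. The function $\|\tau(u)\|_2^2$ is integrable on $(0,T)$, while $(T-t)^{-1}$ is not. So there are $t_n\uparrow T$ with $u(t_n)\in H^2$ and $r_n\|\tau(u(t_n))\|_2\to0$, where $r_n=\sqrt{T-t_n}$. In \eqref{loc} take $s=t_n$ and $\varphi=(1-|x-x_0|/r_n)_+$, and let $t\uparrow T$. We get
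$$
E(u(t_n);B_{r_n}(x_0))\ge\varepsilon_1-2\eta(t_n).
$$
For large $n$ we can thus choose $R_n\le r_n$ and $y_n\in B$ with
$$
E(u(t_n);B_{R_n}(y_n))=\max_{y\in B}E(u(t_n);B_{R_n}(y))=\varepsilon_1/2 .
$$
By Step 2, $u$ is smooth near $\{T\}\times(B\setminus\{x_0\})$, so $y_n\to x_0$.

The maps $U_n=u(t_n,y_n+R_n\,\cdot)$ satisfy $\|\tau(U_n)\|_2\to0$ and $E(U_n;B_1(0))=\varepsilon_1/2$. For each fixed $x$ they also satisfy $E(U_n;B_1(x))\le\varepsilon_1/2$ when $n$ is large. Lemma \ref{small} bounds them in $H^2_{\rm loc}$. As in Lemma \ref{coer}, a subsequence converges locally uniformly and in $W^{1,4}_{\rm loc}$ to a nonconstant smooth harmonic map $U$. By \eqref{tau}, $\Delta U_n\to\Delta U$ in $L^2_{\rm loc}$. Hence $U_n\to U$ in $H^2_{\rm loc}$. \qed

\end{document}
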